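\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\A{{\cal A}}
\def\P{{\cal P}}
\def\O{{\cal O}}
\def\e{\epsilon}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{An elementary proof of the existence of completely saturated
packings and completely reduced coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bowen's theorem that completely saturated
packings and completely reduced coverings exist for every body in
Euclidean or hyperbolic space. The proof consists of a volume count in a
closed manifold followed by passage to a subsequence. It handles packings
and coverings together, and it uses neither measures on a space of
packings nor measurable selection.
\end{abstract}

\section{Introduction}

Density is the classical measure of the efficiency of a packing or a
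covering. However, it cannot detect a local defect, and in hyperbolic
space its usual definition may depend on the base point. G. Fejes T\'oth,
G. Kuperberg and W. Kuperberg [FKK] proposed a local substitute. They call
a packing completely saturated if no finite set of its bodies can be
traded for a larger one, and a covering completely reduced if no finite
set of its bodies can be traded for a smaller one.

The existence of such arrangements does not follow directly from
compactness, because saturation can be lost in a limit. Pack the line with
unit intervals so as to leave a single gap, of length $1-1/j$. This
packing is completely saturated, but its limit as $j\to\infty$ has room
for another interval.

In [FKK], existence was established for convex bodies in Euclidean space,
and for other Euclidean bodies whose packings can be loosened by a
dilation (see also [Kup]). It was conjectured there for all bodies in
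Euclidean or hyperbolic space. Bowen [Bow] proved the conjecture by the
ergodic-theoretic method of [BoR]. He uses weak* compactness to obtain an
invariant measure of greatest density on the space of packings, constructs
a Borel rule for refilling a fundamental domain of a lattice, and averages
the refilled measure with respect to Haar measure. The covering case is
left to the reader. The only later version of the argument that we know of
is [BMP, Theorem 8], which adapts it to sphere packings generated from
Poisson processes.

Our proof goes back to the scheme of [FKK, Section 2] and [Kup, Section
2]: show that a nearly optimal packing is close to an unsaturated one in
only a few places, move a good place to the origin, and take a limit. As
in [FKK, Section 3], we count bodies in compact quotients of the space.
The new step is a replacement for the dilation. We shrink the body by $\e$
(for coverings we thicken it) and consider the best periodic density
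$D(\e)$ of the modified body. This function is monotone and bounded, so it
is almost constant for small $\e>0$. Thus a nearly optimal arrangement for
a very small $\e$ can be improved in only a few places even when a much
larger, though still small, $\e$ is allowed. That margin survives the
limit. We never need to compare $D(\e)$ with a density of the original
body, and this is why the shape of the body plays no role.

\section{Notation and Results}

Throughout, $S$ is Euclidean or hyperbolic $n$-space, $\O\in S$ is an
origin, and $G$ is the group of orientation-preserving isometries of $S$.
The group $G$ is separable and metrizable, and a sequence $g_j\in G$ has a
convergent subsequence whenever $g_j\O$ is bounded. We write $B_r(p)$ for
the open ball of radius $r$ about $p$, and $B_r=B_r(\O)$. Volume, in $S$
or in a quotient of $S$, is denoted by $\lambda$.

A \textbf{body} is a compact, connected, nonempty set $K\subset S$ that is
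the closure of its interior. Its copies are the sets $gK$, $g\in G$. A
family of copies is a \textbf{packing} if their interiors are pairwise
disjoint, and a \textbf{covering} if their union is $S$. A packing is
\textbf{completely saturated} if removing finitely many members and
inserting a greater number of copies never yields a packing. A covering is
\textbf{completely reduced} if removing finitely many members and
inserting a smaller number of copies never yields a covering.

We prove the following result, which is [Bow, Theorem 2.1].

\begin{thm}\label{main}
Every body $K\subset S$ has a completely saturated packing and a
completely reduced covering.
\end{thm}

The \textbf{girth} of a subgroup $\Gamma<G$ is the infimum of the
distances from $p$ to $\gamma p$, over $p\in S$ and
$1\ne\gamma\in\Gamma$. A \textbf{lattice} is a subgroup of positive girth
such that $\Gamma\backslash S$ is compact. If the girth is at least $2r$,
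then open balls of radius $r$ embed in the manifold $\Gamma\backslash S$.
We quote one fact, on which [Bow] also relies:
\begin{center}
\emph{$G$ contains lattices of arbitrarily large girth.}
\end{center}
In Euclidean space, take $c\,\mathbb Z^n$ with $c$ large. In hyperbolic
space this is [FKK, Theorem 4.1], a consequence of classical theorems of
Borel and Mal'cev; pass to a subgroup of index two if orientation is not
preserved.

\medskip
\noindent{\bf Remark}: The proof needs only that $K$ is compact with
nonempty interior. It applies unchanged to any closed transitive group of
isometries of a connected Riemannian manifold, provided that the group
contains lattices of arbitrarily large girth. In particular we may allow
reflections, or in Euclidean space allow only translations.
\medskip

Section 3 contains the volume count. Section 4 takes the limit and
completes the proof of Theorem \ref{main}. In [Bow] that theorem is
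deduced from a statement about optimally dense measures. We do not need
this statement, but we include a short proof of it in section 5.

\section{Densities of Relaxed Packings and Coverings}

We treat the packing case and the covering case at the same time. After
moving $K$, fix $0<\delta\le1$ with $B_{2\delta}\subset K$. For
$0<\e\le\delta$ put
\[
\begin{array}{lll}
K_0=\inter K,\quad & K_\e=\{p\mid B_\e(p)\subset K\}
   &\quad\mbox{in the packing case,}\\[3pt]
K_0=K, & K_\e=\{p\mid B_\e(p)\cap K\ne\emptyset\}
   &\quad\mbox{in the covering case.}
\end{array}
\]
Thus for $\e>0$ the set $K_\e$ is a compact subset of $\inter K$ in the
first case, and an open neighborhood of $K$ in the second. All these sets
contain $B_\delta$.

Let $0\le\e\le\delta$. A set $P\subset G$ is \textbf{$\e$-admissible} if
every point of $S$ lies in $gK_\e$ for at most one $g\in P$ in the packing
case, and for at least one $g\in P$ in the covering case. This condition
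becomes weaker as $\e$ grows. An \textbf{$\e$-improvement} of such a set
$P$ is an $\e$-admissible set
\[
P'=(P-X)\cup Y,\qquad X\subset P,\quad Y\subset G-P,
\]
where $X$ and $Y$ are finite, with $|Y|>|X|$ in the packing case and
$|Y|<|X|$ in the covering case. The improvement is \textbf{in} a ball $B$
if $gK_\e\subset B$ for all $g\in X\cup Y$. Our goal is a $0$-admissible
set with no $0$-improvement.

For $0<\e\le\delta$, let $\A_\e$ be the set of pairs $(P,\Gamma)$ in which
$\Gamma$ is a lattice of girth at least $2/\e$ and $P$ is an
$\e$-admissible union of finitely many cosets $\Gamma g$. The
\textbf{density} of such a pair is
\[
D(P,\Gamma)=\frac{|\Gamma\backslash P|}{\lambda(\Gamma\backslash S)}.
\]
Let $D(\e)$ be the supremum of the densities over $\A_\e$ in the packing
case, and their infimum in the covering case. Since $\A_\e$ grows with
$\e$, the function $D(\e)$ is monotone.

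Moreover, $0\le D(\e)\le1/\lambda(B_\delta)$. Indeed, if $\Gamma$ has
girth at least $2/\e\ge 2\delta$, then $\Gamma\backslash S$ holds at most
$\lambda(\Gamma\backslash S)/\lambda(B_\delta)$ disjoint balls of radius
$\delta$. This gives the bound for packings. For coverings, take a maximal
family of such balls, and lift their centers to points $g_i\O$. The
concentric balls of radius $2\delta$ cover $\Gamma\backslash S$, so
$\bigcup_i\Gamma g_i$ is $\e$-admissible, and the bound follows again.
Consequently \emph{$D(\e)$ has a finite limit as $\e\to0$}.

\begin{lem}\label{count}
Let $(P,\Gamma)\in\A_\e$, $M=\Gamma\backslash S$ and $0<r\le1/\e$. Call a
point $\Gamma p\in M$ bad if $P$ has an $\e$-improvement in $B_r(p)$. Then
the bad points are contained in a set of volume at most
\[
\lambda(B_{2r})\,|D(\e)-D(P,\Gamma)|\,\lambda(M).
\]
\end{lem}

\begin{proof}
Suppose that $\Gamma p_1,\dots,\Gamma p_m$ are bad points at mutual
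distances at least $2r$. Since the girth is at least $2r$, the balls
$B_r(\gamma p_i)$, for $\gamma\in\Gamma$ and $1\le i\le m$, are pairwise
disjoint. Choose an $\e$-improvement $(P-X_i)\cup Y_i$ in each $B_r(p_i)$,
and carry out all of these and their $\Gamma$-translates at once:
\[
Q=\Big(P-\bigcup_i\Gamma X_i\Big)\cup\bigcup_i\Gamma Y_i .
\]
Each point of $S$ is affected by at most one of the changes, so $Q$ is
$\e$-admissible and $(Q,\Gamma)\in\A_\e$. The sets $\gamma(X_i\cup Y_i)$
are pairwise disjoint because the balls are. Hence the number of cosets
has changed by $\sum_i(|Y_i|-|X_i|)$. This is at least $m$ in the packing
case and at most $-m$ in the covering case. By the definition of $D(\e)$,
\[
m\le|D(\e)-D(P,\Gamma)|\,\lambda(M).
\]
Now take $m$ as large as possible. Then the balls of radius $2r$ about
$\Gamma p_1,\dots,\Gamma p_m$ contain every bad point, and each has volume
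at most $\lambda(B_{2r})$.
\end{proof}

\section{A limit with no improvements}

An exact improvement of a limit need not be available in the sets that
converge to it, as the example in the introduction shows. For any fixed
$\e>0$, however, it is eventually available as an $\e$-improvement. This
gives the next lemma, in which it is essential that $\e_r$ does not depend
on $j$.

\begin{lem}\label{limit}
Let $\delta\ge\e_1\ge\e_2\ge\cdots$ be positive numbers tending to $0$.
Suppose that for each $j$ there is an $\e_j$-admissible set $P_j$ which
has no $\e_r$-improvement in $B_r$ for $r=1,\dots,j$. Then there is a
$0$-admissible set with no $0$-improvement.
\end{lem}

\begin{proof}
We take the usual Kuratowski limit. By a diagonal argument, restrict $j$
to a subsequence along which each set in a countable base of $G$ meets
either only finitely many $P_j$ or all but finitely many. Let $P$ consist
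of those $g\in G$ all of whose neighborhoods meet infinitely many $P_j$.
Then
\begin{enumerate}
\item[(a)] every limit point of a sequence $h_j\in P_j$ belongs to $P$;
\item[(b)] every $g\in P$ is the limit of a sequence $g^{(j)}\in P_j$,
defined for large $j$.
\end{enumerate}

The set $P$ is $0$-admissible. In the packing case, a point of
$gK_0\cap hK_0$, with $g\ne h$ in $P$, would lie in
$g^{(j)}K_{\e_j}\cap h^{(j)}K_{\e_j}$ for large $j$, which is impossible.
In the covering case, any point $p$ lies in $h_jK_{\e_j}$ for some
$h_j\in P_j$, and a limit point $h\in P$ of this sequence satisfies
$p\in hK$.

Suppose that $P'=(P-X)\cup Y$ is a $0$-improvement of $P$. Put
\[
X_j=\{g^{(j)}\mid g\in X\},\qquad P_j'=(P_j-X_j)\cup Y.
\]
For large $j$ we have $|X_j|=|X|$ and, by (a), $Y\cap P_j=\emptyset$.
Choose an integer $r$ so large that $B_r$ contains the
$\delta$-neighborhood of $gK$ for every $g$ in $Y\cup\bigcup_jX_j$, and
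let $\e=\e_r$. For $j\ge r$ the set $P_j$ is $\e$-admissible and has no
$\e$-improvement in $B_r$. Therefore $P_j'$ fails to be $\e$-admissible
for all large $j$. We derive a contradiction in each case.

\emph{Packings.} Both $P_j$ and $Y$ are $\e$-admissible, so there is
$h_j\in P_j-X_j$ such that $h_jK_\e$ meets $\bigcup_{y\in Y}yK_\e$. Along
a subsequence $h_j\to h\in P$, and $hK_\e$ meets the same union because
$K_\e$ is compact. As $h\notin Y$ and $P'$ is $\e$-admissible, this forces
$h\in X$. But then $h_j\notin X_j$ and $h^{(j)}\in X_j$ are distinct
elements of $P_j$ that both tend to $h$. The balls $h_jB_\delta$ and
$h^{(j)}B_\delta$ eventually overlap, contrary to the admissibility of
$P_j$.

\emph{Coverings.} There is a point $p_j$ that lies in no $gK_\e$ with
$g\in P_j'$. Since $P_j$ is $\e$-admissible, $p_j\in gK_\e\subset B_r$ for
some $g\in X_j$. So along a subsequence $p_j$ tends to a point $p$. Choose
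$h\in P'$ with $p\in hK$. Put $h_j=h$ if $h\in Y$, and $h_j=h^{(j)}$ if
$h\in P-X$. Either way $h_j\in P_j'$ for large $j$, and
$h_j^{-1}p_j\to h^{-1}p\in K$. As $K_\e$ is a neighborhood of $K$,
eventually $p_j\in h_jK_\e$, contrary to the choice of $p_j$.
\end{proof}

\begin{proof}{\it (of Theorem \ref{main})}
Since $D(\e)$ converges as $\e\to0$, we can choose
$\delta\ge\e_1\ge\e_2\ge\cdots$ with $0<\e_r\le1/r$ and
\[
\lambda(B_{2r})\,|D(\e_r)-D(\e_j)|<2^{-r}\qquad\mbox{whenever }r\le j.
\]
Fix $j$. Take $(P,\Gamma)\in\A_{\e_j}$ with density so close to $D(\e_j)$
that
\[
\lambda(B_{2r})\,|D(\e_r)-D(P,\Gamma)|<2^{-r}\qquad\mbox{for }r=1,\dots,j.
\]
For each such $r$ the pair $(P,\Gamma)$ belongs to $\A_{\e_r}$. By Lemma
\ref{count}, the points that are bad for $\e_r$ and $r$ lie in a set of
volume less than $2^{-r}\lambda(\Gamma\backslash S)$. These $j$ sets
cannot cover $\Gamma\backslash S$. Choose $g\in G$ so that $\Gamma g\O$
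lies in none of them, and put $P_j=g^{-1}P$.

The sets $P_j$ satisfy the hypothesis of Lemma \ref{limit}. Hence there is
a $0$-admissible set $P_\infty$ with no $0$-improvement, and
$\{gK\mid g\in P_\infty\}$ is a completely saturated packing or a
completely reduced covering, according to the case.
\end{proof}

\noindent{\bf Remark}: The covering is automatically locally finite, and
so countable. Otherwise some ball would contain infinitely many of its
members. That ball can be covered by a finite number $m$ of copies of $K$,
and these could replace $m+1$ of the members inside it.

\section{Optimally dense measures}

This section is not used in the proof of Theorem \ref{main}. Let $C_K$ be
the compact metrizable space of packings by $K$, in which $\P_j\to\P$ when
the sets $\{g\mid gK\in\P_j\}$ converge to $\{g\mid gK\in\P\}$ in the
sense of (a) and (b). For a $G$-invariant Borel probability measure $\mu$
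on $C_K$, let $D(\mu)$ be the probability that $\O$ is interior to a body
of the packing. (Closed bodies are used in [Bow]. The two definitions
agree when $\lambda(\partial K)=0$. In general one needs interiors to make
the covered volume additive over the bodies, as the computation in [Bow]
also requires.)

The following is [Bow, Theorem 3.1]. The idea of the proof, to improve the
packing along a randomly placed lattice, is Bowen's. We shorten it by
making one explicitly chosen exchange in each ball, in place of an optimal
refilling of a fundamental domain.

\begin{thm}
If $\mu$ maximizes $D$ among the $G$-invariant Borel probability measures
on $C_K$, then $\mu$-almost every packing is completely saturated.
\end{thm}

\begin{proof}
Fix integers $r\ge1$ and $k\ge0$. Let $T$ be the compact set of tuples
$(g_1,\dots,g_{2k+1})$ in $G$ with every $g_iK\subset\overline{B_r}$. Call
a tuple an \emph{exchange} for $\P$ if $g_1K,\dots,g_kK$ are distinct
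members of $\P$, and the other $k+1$ bodies $g_iK$ have interiors disjoint
from one another and from the interiors of the remaining members of $\P$.
Disjointness of interiors passes to limits, so this relation is closed in
$C_K\times T$. In particular the set $U$ of packings with an exchange in
$T$ is closed. A packing that is not completely saturated lies in $U$ for
some $r$ and $k$, so it suffices to prove $\mu(U)=0$.

Regard $G$ as a matrix group, so that $T$ lies in some $\mathbb R^N$. For
$\P\in U$ let $t(\P)\in T$ be the lexicographically least exchange. Each
coordinate of $t(\P)$ is a lower semicontinuous function of $\P$ and the
preceding coordinates, so $t$ is Borel. Let $u(\P,p)$ be the change that
$t(\P)$ makes in the number of bodies having $p$ in their interior, with
$u(\P,p)=0$ for $\P\notin U$. The function $w(p)=\int u(\P,p)\,d\mu(\P)$
has integral $\mu(U)\lambda(\inter K)$ over $S$.

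Take a lattice $\Gamma$ of girth greater than $2r$. Let $\nu$ be the right
$G$-invariant probability measure on $\Gamma\backslash G$; it projects to
normalized volume on $\Gamma\backslash S$. Choose $(\P,\Gamma h)$ with law
$\mu\times\nu$. For every $q\in\Gamma h$ with $q\P\in U$, apply to $\P$
the exchange $q^{-1}t(q\P)$. These exchanges take place in the disjoint
balls $q^{-1}\overline{B_r}$, so the result is a packing $\P'$. For
$g\in G$, the substitution $(\P,\Gamma h)\mapsto(g\P,\Gamma hg^{-1})$
preserves $\mu\times\nu$ and turns $\P'$ into $g\P'$. Thus the law $\mu'$
of $\P'$ is $G$-invariant. By the invariance of $\mu$,
\begin{align*}
D(\mu')-D(\mu)
 &=\iint\sum_{q\in\Gamma h}u(q\P,q\O)\,d\mu(\P)\,d\nu(\Gamma h)\\
 &=\int\sum_{q\in\Gamma h}w(q\O)\,d\nu(\Gamma h)
  =\frac{\mu(U)\,\lambda(\inter K)}{\lambda(\Gamma\backslash S)}.
\end{align*}
Since $\mu$ maximizes $D$, we conclude that $\mu(U)=0$.
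\end{proof}

\end{document}
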